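# A SHORT PROOF OF THE FUNCTIONAL LARGE DEVIATION PRINCIPLE FOR MULTIVARIATE REGULARLY VARYING RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Hult, Lindskog, Mikosch and Samorodnitsky [*Ann. Appl. Probab.* **15** (2005) 2651–2680] on large deviations of random walks with regularly varying steps in the space of càdlàg functions. It covers every dimension, tail index and scaling allowed in that theorem. After a single truncation, a pathwise inequality reduces the problem to the regular variation of one step. Finite-dimensional distributions, relative compactness and the Fuk–Nagaev inequality are not needed. We also show that the conditions on the scaling which the proof uses are necessary.

**1. Introduction and background.** A sum of independent heavy-tailed terms usually becomes large because one of its terms does. For a real random walk with regularly varying steps, this is expressed by the relation $\mathrm P(S_n>x)\sim n\mathrm P(Z_1>x)$, valid when $x$ grows fast enough with $n$; see A. V. Nagaev [12], S. V. Nagaev [13] and Cline and Hsing [5]. Pinelis [14] studied whole trajectories when the steps have a moment of order greater than two.

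Hult, Lindskog, Mikosch and Samorodnitsky ([8], Theorem 2.1) proved a functional version in $\mathbb R^d$ for every tail index $\alpha>0$. It says that the law of the path $(\lambda_n^{-1}\mathbf S_{[nt]})_{t\in[0,1]}$, divided by $q_n=n\mathrm P(|\mathbf Z_1|>\lambda_n)$, converges away from the zero function to a measure carried by paths with one jump. Their results on ruin probabilities and long strange segments are derived from this theorem.

The proof in [8] has two stages. The first treats $\mathbf S_n$ alone, by separate upper and lower bounds. It truncates the steps at $\delta\lambda_n$, applies the Fuk–Nagaev inequality and Karamata's theorem, and lets $\delta\downarrow0$. The second passes to paths through a theorem on strong Markov processes. The proof of that theorem is an adaptation of Hult and Lindskog [7], and rests on finite-dimensional distributions and a relative compactness criterion.

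Later work has concentrated on events that require several jumps. Rhee, Blanchet and Zwart [15] treat $d=1$, $\alpha>1$ and $\lambda_n=n$. They approximate a Lévy process by its largest jumps and reach random walks by Poisson subordination. Bernhard and Das [2] allow more general scalings for real walks. Wang and Rhee [17] treat multivariate recursions with $\alpha>1$ and power scalings, again truncating at a fixed fraction of the scale. To our knowledge, the original argument has remained the only one that covers the whole range of the theorem.

The idea of our proof is as follows. Two steps of order $\lambda_n$ occur with probability of order $q_n^2$, while any error $o(q_n)$ is acceptable. This leaves room to lower the truncation level to $\lambda_n/\log^2(1/q_n)$ and still have at most one step above it. The steps below this level are so small that the inequality $e^x\le1+x+x^2$ controls their whole path, outside an event of probability $o(q_n)$. Consequently, for a Lipschitz function $f$ that vanishes near zero,

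$$f\Big(\sum_{i=1}^n\mathbf J_i\Big)\quad\text{can be replaced by}\quad\sum_{i=1}^nf(\mathbf J_i),\qquad\text{where }\mathbf J_i=\lambda_n^{-1}\mathbf Z_i\mathbb 1_{[i/n,1]}.$$

The expectation of the second expression is a Riemann sum that involves only the law of one step. It gives the upper bound, the lower bound and the form of the limit at the same time.

Several ingredients come from earlier work. Condition (2.2) below is that of Cline and Hsing ([5], Theorem 3.2), and our verification of it parallels their Theorem 3.3. The level $\lambda_n/\log(1/q_n)$ also appears in their estimate of an exponential moment. Truncating at a low level and discarding multiple exceedances is a device used for real sums by Rozovskii [16] and by Denisov, Dieker and Shneer [6]. The exponential estimate is Bernstein's. Approximation of paths outside a negligible event is the asymptotic equivalence of [15], and test functions that vanish near zero are used in [10, 11]. Our contribution is to combine these devices in the pathwise inequality (2.6), which replaces both stages of the original proof.

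We now fix the setting, which is that of [8]. Let $|\cdot|$ be the Euclidean norm, $\mathbb D$ the space of càdlàg maps from $[0,1]$ to $\mathbb R^d$, and $|\cdot|_\infty$ the supremum norm. The $J_1$-topology on $\mathbb D$ (see [3]) is generated by the metric

$$d_J(\mathbf x,\mathbf y)=\inf_h\max\{|h-\mathrm{id}|_\infty,\ |\mathbf x\circ h-\mathbf y|_\infty\},$$

where $h$ runs over the increasing homeomorphisms of $[0,1]$. Directly from this formula, for $u,v\in(0,1)$ and $\mathbf z\in\mathbb R^d$,

$$\big||\mathbf x|_\infty-|\mathbf y|_\infty\big|\le d_J(\mathbf x,\mathbf y)\le|\mathbf x-\mathbf y|_\infty,\qquad d_J(\mathbf z\mathbb 1_{[u,1]},\mathbf z\mathbb 1_{[v,1]})\le|u-v|.\tag{1.1}$$

The space $\overline{\mathbb D}_0=(0,\infty]\times\{\mathbf x\in\mathbb D:|\mathbf x|_\infty=1\}$ contains $\mathbb D\setminus\{\mathbf 0\}$, in polar coordinates, as an open subspace. A subset of $\overline{\mathbb D}_0$ is *bounded* if its radial coordinate is bounded away from zero. For measures that are finite on bounded sets, $m_n\xrightarrow{\hat w}m$ means that $m_n(B)\to m(B)$ for all bounded Borel sets $B$ with $m(\partial B)=0$.

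DEFINITION 1.1. Let $\mathbf Z$ be a random vector in $\mathbb R^d$ and put $H(x)=\mathrm P(|\mathbf Z|>x)$. We write $\mathbf Z\in\mathrm{RV}(\alpha,\mu)$ if $H$ is regularly varying with index $-\alpha<0$ and, as $u\to\infty$, the measures $\mathrm P(u^{-1}\mathbf Z\in\cdot)/H(u)$ converge vaguely on $\overline{\mathbb R}^d\setminus\{\mathbf 0\}$ to a Radon measure $\mu$ with no mass outside $\mathbb R^d$.

REMARK 1.1. We use two standard consequences of this definition.

(i) Since $\mu$ has no mass at infinity, every bounded continuous $g$ on $\mathbb R^d$ that vanishes near $\mathbf 0$ satisfies

$$\mathrm Eg(u^{-1}\mathbf Z)/H(u)\to\int g\,d\mu,\qquad u\to\infty.\tag{1.2}$$

(ii) For each $\beta>\alpha$ there is a constant $C$ such that

$$x^\beta H(x)\le Cy^\beta H(y),\qquad 0<x\le y,\quad y\ge1.\tag{1.3}$$

For $x$ above some $x_0$, this is Potter's bound ([4], Theorem 1.5.6). For $x\le x_0$, the left-hand side is bounded, while $y^\beta H(y)$ is bounded away from zero on $[1,\infty)$.

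DEFINITION 1.2. For random elements $\mathbf X^n$ of $\mathbb D$, we write $(\mathbf X^n)\in\mathrm{LD}(((\gamma_n,\lambda_n)),m,\overline{\mathbb D}_0)$ if $\gamma_n,\lambda_n\to\infty$ and

$$\gamma_n\mathrm P(\lambda_n^{-1}\mathbf X^n\in\cdot)\xrightarrow{\hat w}m,$$

where $m$ is nonnull, is finite on bounded sets and has no mass outside $\mathbb D$.

Apart from Remark 1.1, the proof uses two textbook inequalities. Doob's inequality states that $\mathrm P(\max_{k\le n}M_k>x)\le\mathrm EM_n/x$ for a nonnegative submartingale $(M_k)$ and $x>0$. Lévy's inequality ([9], Proposition 2.3) states that $\mathrm P(\max_{i\le n}|\mathbf X_i|>x)\le2\mathrm P(|\mathbf X_1+\dots+\mathbf X_n|>x)$ for independent symmetric random vectors. The latter serves only to check that $q_n\to0$.

Section 2 contains the theorem and its complete proof. Section 3 is a complement, in which we determine all scalings for which the conclusion holds.

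**2. Large deviations for the random walk.** Let $\mathbf Z,\mathbf Z_1,\mathbf Z_2,\dots$ be i.i.d. random vectors in $\mathbb R^d$. Put $\mathbf S_0=\mathbf 0$, $\mathbf S_n=\mathbf Z_1+\dots+\mathbf Z_n$ and $\mathbf S^n=(\mathbf S_{[nt]})_{t\in[0,1]}$.

THEOREM 2.1 ([8], Theorem 2.1). *Let $\mathbf Z\in\mathrm{RV}(\alpha,\mu)$, and let $\lambda_n\to\infty$ satisfy $\lambda_n^{-1}\mathbf S_n\xrightarrow{\mathrm P}\mathbf 0$. Suppose in addition that*

$$\begin{aligned}&\lambda_n/\sqrt{n^{1+\gamma}}\to\infty\ \text{ for some }\gamma>0&&\text{if }\alpha=2,\\&\lambda_n/\sqrt{n\log n}\to\infty&&\text{if }\alpha>2.\end{aligned}$$

*Then $(\mathbf S^n)\in\mathrm{LD}(((\gamma_n,\lambda_n)),m,\overline{\mathbb D}_0)$ with $\gamma_n=[nH(\lambda_n)]^{-1}$ and*

$$m(B)=\int_0^1\mu\{\mathbf z:\mathbf z\mathbb 1_{[v,1]}\in B\}\,dv.\tag{2.1}$$

*The measure $m$ is carried by $\mathcal V_0=\{\mathbf z\mathbb 1_{[v,1]}:v\in[0,1),\ \mathbf z\ne\mathbf 0\}$, and its marginal at time $t\in[0,1]$, restricted to $\mathbb R^d\setminus\{\mathbf 0\}$, is $m_t=t\mu$.*

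REMARK 2.1. By (1.1), the map $(v,\mathbf z)\mapsto\mathbf z\mathbb 1_{[v,1]}$ is continuous on $(0,1)\times\mathbb R^d$. Thus (2.1) defines a Borel measure, which is carried by $\mathcal V_0$. It is nonnull and finite on bounded sets because $m\{|\mathbf x|_\infty>r\}=r^{-\alpha}$. The value of $\mathbf z\mathbb 1_{[v,1]}$ at time $t$ is $\mathbf z$ if $v\le t$ and $\mathbf 0$ otherwise, so $m_t=t\mu$. It remains to prove that $\gamma_n\to\infty$ and that the $\hat w$-convergence holds.

Two lemmas precede the proof. Write

$$q_n=nH(\lambda_n),\qquad L_n=\log(1/q_n),\qquad V(x)=\mathrm E\big(|\mathbf Z|^2\mathbb 1\{|\mathbf Z|\le x\}\big).$$

The first lemma merges the hypotheses for the three ranges of $\alpha$ into one condition.

LEMMA 2.1. *The hypotheses of Theorem 2.1 imply*

$$q_n\to0\qquad\text{and}\qquad n\lambda_n^{-2}V(\lambda_n)L_n\to0.\tag{2.2}$$

PROOF. Let primes denote independent copies. By Lévy's inequality,

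$$\mathrm P\Big(\max_{i\le n}|\mathbf Z_i-\mathbf Z_i'|>\lambda_n/2\Big)\le2\mathrm P(|\mathbf S_n-\mathbf S_n'|>\lambda_n/2)\to0.$$

By independence, $n\mathrm P(|\mathbf Z-\mathbf Z'|>\lambda_n/2)\to0$. This quantity is at least $q_n\mathrm P(|\mathbf Z'|\le\lambda_n/2)$, so $q_n\to0$.

If $\alpha<2$, then (1.3) with $\beta\in(\alpha,2)$ gives $V(\lambda_n)\le\int_0^{\lambda_n}2xH(x)\,dx=O(\lambda_n^2H(\lambda_n))$. The second expression in (2.2) is therefore $O(q_nL_n)$, which tends to zero.

For $\alpha\ge2$ we use $L_n=O(\log\lambda_n)$, which follows from (1.3) with $x=1$. If $\alpha>2$, then $V$ is bounded, and $\log\lambda_n\le\log n+\lambda_n/n$ shows that $n\lambda_n^{-2}\log\lambda_n\to0$. If $\alpha=2$, put $\eta=\gamma/(1+\gamma)$. Then $n=O(\lambda_n^{2-2\eta})$ and $V(\lambda_n)\le\lambda_n^\eta\,\mathrm E|\mathbf Z|^{2-\eta}$, so the expression is $O(\lambda_n^{-\eta}\log\lambda_n)$. $\square$

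From now on, $n$ is so large that $\lambda_n\ge1$ and $L_n\ge1$. Call a step *large* if its norm exceeds $b_n=\lambda_n/L_n^2$, and set

$$N_n=\sum_{i=1}^n\mathbb 1\{|\mathbf Z_i|>b_n\},\qquad\mathbf Y_i=\lambda_n^{-1}\mathbf Z_i\mathbb 1\{|\mathbf Z_i|\le b_n\},\qquad\mathbf W^n=\sum_{i=1}^n\mathbf Y_i\mathbb 1_{[i/n,1]}.$$

Thus $N_n$ counts the large steps, and $\mathbf W^n$ is the scaled path with those steps deleted.

LEMMA 2.2. *If $\lambda_n^{-1}\mathbf S_n\xrightarrow{\mathrm P}\mathbf 0$ and (2.2) holds, then, for every $\varepsilon>0$,*

$$\mathrm E[N_n(N_n-1)]=o(q_n)\qquad\text{and}\qquad\mathrm P(|\mathbf W^n|_\infty>\varepsilon)=o(q_n).$$

PROOF. Fix $\beta>\alpha$. By (1.3),

$$\mathrm EN_n=nH(b_n)\le CL_n^{2\beta}q_n.\tag{2.3}$$

Since $N_n$ is binomial, $\mathrm E[N_n(N_n-1)]\le(\mathrm EN_n)^2=o(q_n)$.

For a unit vector $\mathbf e$, let $\xi_i=\langle\mathbf e,\mathbf Y_i-\mathrm E\mathbf Y_i\rangle$. Then $|\xi_i|\le2/L_n^2$, and $n\mathrm E\xi_1^2\le n\lambda_n^{-2}V(\lambda_n)=o(1/L_n)$ by (2.2). Fix $\delta>0$ and put $\theta=2L_n/\delta$. For large $n$ we have $|\theta\xi_1|\le1$, and hence $\mathrm Ee^{\theta\xi_1}\le1+\theta^2\mathrm E\xi_1^2$. Doob's inequality, applied to $e^{\theta(\xi_1+\dots+\xi_k)}$, gives

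$$\mathrm P\Big(\max_{k\le n}\sum_{i=1}^k\xi_i>\delta\Big)\le\exp\{-\theta\delta+\theta^2n\mathrm E\xi_1^2\}=\exp\{-2L_n+o(L_n)\}=o(q_n).$$

Let $\mathbf e$ run over the $2d$ signed coordinate vectors and take $\delta=\varepsilon/(2d)$. We obtain

$$\mathrm P\Big(\max_{k\le n}\Big|\sum_{i=1}^k\mathbf Y_i-k\,\mathrm E\mathbf Y_1\Big|>\varepsilon/2\Big)=o(q_n)\qquad\text{for every }\varepsilon>0.\tag{2.4}$$

In particular, $\sum_{i\le n}\mathbf Y_i-n\mathrm E\mathbf Y_1\xrightarrow{\mathrm P}\mathbf 0$. We also have $\sum_{i\le n}\mathbf Y_i\xrightarrow{\mathrm P}\mathbf 0$, because this sum equals $\lambda_n^{-1}\mathbf S_n$ on $\{N_n=0\}$ and $\mathrm EN_n\to0$. Hence $n\mathrm E\mathbf Y_1\to\mathbf 0$, and the second claim follows from (2.4). $\square$

PROOF OF THEOREM 2.1. Let $f:\mathbb D\to[0,1]$ be Lipschitz for $d_J$ with constant $K$, and suppose that $f(\mathbf x)=0$ whenever $|\mathbf x|_\infty\le2r$, for some $r>0$. We claim that

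$$\gamma_n\mathrm Ef(\lambda_n^{-1}\mathbf S^n)\to\int f\,dm.\tag{2.5}$$

Put $\mathbf J_i=\lambda_n^{-1}\mathbf Z_i\mathbb 1_{[i/n,1]}$, so that $\lambda_n^{-1}\mathbf S^n=\sum_{i\le n}\mathbf J_i$, and let

$$\Delta_n=f(\lambda_n^{-1}\mathbf S^n)-\sum_{i=1}^nf(\mathbf J_i).$$

If $0<\varepsilon\le r$ and $n$ is so large that $b_n\le r\lambda_n$, then

$$|\Delta_n|\le N_n(N_n-1)+\mathbb 1\{|\mathbf W^n|_\infty>\varepsilon\}+K\varepsilon\sum_{i=1}^n\mathbb 1\{|\mathbf Z_i|>r\lambda_n\}.\tag{2.6}$$

Indeed, only large steps contribute to $\sum_if(\mathbf J_i)$, so $|\Delta_n|\le\max(1,N_n)$. This proves (2.6) when $N_n\ge2$ or $|\mathbf W^n|_\infty>\varepsilon$. Suppose then that $|\mathbf W^n|_\infty\le\varepsilon$. If no step is large, $\Delta_n=f(\mathbf W^n)=0$. If only the $j$th step is large, $\Delta_n=f(\mathbf J_j+\mathbf W^n)-f(\mathbf J_j)$. This difference is at most $K\varepsilon$ in absolute value, and both of its terms vanish unless $|\mathbf Z_j|>r\lambda_n$. Thus (2.6) holds in all cases.

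Taking expectations in (2.6) and using the two lemmas, we get $\limsup_n\gamma_n\mathrm E|\Delta_n|\le K\varepsilon r^{-\alpha}$. Since $\varepsilon$ is arbitrary,

$$\gamma_n\mathrm Ef(\lambda_n^{-1}\mathbf S^n)=\frac{\mathrm Eg_n(\lambda_n^{-1}\mathbf Z)}{H(\lambda_n)}+o(1),\qquad\text{where }g_n(\mathbf z)=\frac1n\sum_{i=1}^nf(\mathbf z\mathbb 1_{[i/n,1]}).$$

Here $g_n$ is a Riemann sum for the bounded continuous function $g(\mathbf z)=\int_0^1f(\mathbf z\mathbb 1_{[v,1]})\,dv$. By (1.1), the first $n-1$ subintervals contribute a total error of at most $K/n$. The last contributes at most $1/n$. Both $g_n$ and $g$ vanish for $|\mathbf z|\le2r$, so replacing $g_n$ by $g$ changes the ratio above by at most

$$\frac{K+1}{n}\cdot\frac{H(2r\lambda_n)}{H(\lambda_n)}\to0.$$

Now (2.5) follows from (1.2), because $\int g\,d\mu=\int f\,dm$.

The usual portmanteau argument finishes the proof. Let $B\subset\overline{\mathbb D}_0$ be a bounded Borel set with $m(\partial B)=0$. Let $G$ and $F$ be the interior and the closure of $B\cap\mathbb D$ in $\mathbb D$. Then $F\setminus G\subset\partial B$, and $F\subset\{|\mathbf x|_\infty\ge3r\}$ for some $r>0$. On $\mathbb D$ we have

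$$\min\{1,k\,d_J(\cdot,G^c)\}\le\mathbb 1_B\le(1-k\,d_J(\cdot,F))^+.$$

For $k\ge1/r$, both bounds are Lipschitz and vanish on $\{|\mathbf x|_\infty\le2r\}$, so (2.5) applies to them. As $k\to\infty$, their $m$-integrals tend to $m(G)$ and $m(F)$ by dominated convergence. Both limits equal $m(B)$. Hence $\gamma_n\mathrm P(\lambda_n^{-1}\mathbf S^n\in B)\to m(B)$. $\square$

**3. The admissible scalings.** The growth assumptions of Theorem 2.1 entered the proof only through (2.2). In this section we show that this condition cannot be weakened. For the finer question of the threshold at which $\mathrm P(S_n>x)\sim n\mathrm P(Z>x)$ begins to hold in one dimension, see [1, 6, 16].

THEOREM 3.1. *Let $\mathbf Z\in\mathrm{RV}(\alpha,\mu)$ and $\lambda_n\to\infty$. The conclusion of Theorem 2.1 holds if and only if $\lambda_n^{-1}\mathbf S_n\xrightarrow{\mathrm P}\mathbf 0$ and (2.2) holds.*

REMARK 3.1. For $\alpha=2$ this admits scalings that Theorem 2.1 excludes. An example is $\lambda_n=\sqrt n\log n$ when $\mathbf Z$ is symmetric and $H(x)=x^{-2}$ for $x\ge1$. Here $V(x)=2\log x$ and $L_n=2\log\log n$, so (2.2) holds. The weak law follows by truncation at $\lambda_n$ and Chebyshev's inequality.

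PROOF OF THEOREM 3.1. Sufficiency was proved in Section 2. Conversely, the conclusion of Theorem 2.1 gives $q_n\to0$ and

$$\mathrm P(|\mathbf S_n|\ge\varepsilon\lambda_n)=O(q_n)\qquad\text{for every }\varepsilon>0.\tag{3.1}$$

In particular, $\lambda_n^{-1}\mathbf S_n\xrightarrow{\mathrm P}\mathbf 0$. We keep the notation of Lemma 2.2, and note that (2.3) is still valid.

Fix a coordinate vector $\mathbf e$, with its sign chosen for each $n$ so that $\langle\mathbf e,\mathrm E\mathbf Y_1\rangle\ge0$, and put $s_n^2=n\mathrm E\xi_1^2$. Suppose that $L_ns_n^2\ge\delta>0$ along a subsequence. Define $\theta>0$ by $\theta^2s_n^2=L_n/8$. Then $\theta\le L_n/\sqrt{8\delta}$, so $2\theta|\xi_i|\le1$ for large $n$. Since $1+x+x^2/3\le e^x\le1+x+x^2$ on $[-1,1]$, the variable $U=e^{\theta(\xi_1+\dots+\xi_n)}$ satisfies

$$\mathrm EU\ge(1+\theta^2\mathrm E\xi_1^2/3)^n\ge e^{L_n/32},\qquad\mathrm EU^2\le e^{L_n/2}.$$

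The Paley–Zygmund inequality gives

$$\mathrm P(U\ge\mathrm EU/2)\ge\frac{(\mathrm EU)^2}{4\,\mathrm EU^2}\ge\frac{\sqrt{q_n}}4.$$

On this event, $\sum_{i\le n}\xi_i\ge(L_n/32-\log2)/\theta\ge\sqrt\delta/16$ for large $n$. If also $N_n=0$, then $\langle\mathbf e,\lambda_n^{-1}\mathbf S_n\rangle\ge\sum_{i\le n}\xi_i$. By (2.3),

$$\mathrm P(|\mathbf S_n|\ge\lambda_n\sqrt\delta/16)\ge\sqrt{q_n}/4-CL_n^{2\beta}q_n,$$

which contradicts (3.1). Thus $L_ns_n^2\to0$. Summing over the coordinates gives $nL_n\mathrm E|\mathbf Y_1-\mathbf Y_2|^2\to0$.

Choose $a>0$ with $H(a)\le1/2$. We have $b_n\to\infty$, because $L_n=O(\log\lambda_n)$ by (1.3). Restricting the expectation to the event $\{2a<|\mathbf Z_1|\le b_n,\ |\mathbf Z_2|\le a\}$, we find, for large $n$,

$$\lambda_n^2\,\mathrm E|\mathbf Y_1-\mathbf Y_2|^2\ge\frac{V(b_n)-V(2a)}8\ge cV(b_n).$$

The last inequality holds with some $c>0$ because $\mathbf Z$ is unbounded. Therefore $n\lambda_n^{-2}V(b_n)L_n\to0$. Finally, by (2.3),

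$$n\lambda_n^{-2}\big(V(\lambda_n)-V(b_n)\big)L_n\le L_n\mathrm EN_n\to0,$$

and (2.2) follows. $\square$
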